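\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\SP}{\mathcal{S}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Coefficients of extremal dependence for geometric extremal graphical models on block and decomposable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a geometric extremal graphical model, the conditional extremes coefficients $\alpha$ and $\beta$ are read from a gauge function. Papastathopoulos and Wadsworth showed how they propagate along block graphs, treating $\beta$ in exponential margins only. We give the complete rule for block graphs in both exponential and Laplace margins, and show that regular variation is inherited when $\beta>0$ but can be lost when $\beta=0$. We then pass to arbitrary decomposable graphs, where we obtain a recursion for $\alpha$, and formulas for $\beta$ when the cliques are monotone or smooth. Two converse results mark the limits of such formulas. Block graphs are the only connected decomposable graphs on which the edge gauges determine the coefficients: on any other, one set of edge gauges is compatible with every value of $(\alpha,\beta)$ in $[0,1)^2$ for some pair of vertices. Without assumptions on the cliques, computing either coefficient is NP-hard, already on second-order chains.
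\end{abstract}

\section{Introduction}

\subsection{Setting}
When one component of a random vector takes a large value $t$, the conditional extremes model \citep{HT04,HR07} describes another component through a location of order $\alpha t$ and a scale of order $t^\beta$. In dimension $d$ there are $d(d-1)$ such pairs of coefficients for each tail, whereas a sparse graphical model is specified through small groups of variables. We ask how the coefficients of distant vertices follow from local quantities, and on which graphs they follow from the edges alone. Our setting is the class of geometric extremal graphical models of \citet{PW26}, abbreviated PW below.

\subsection{Background on graphical models}
Let $\GG$ be a connected undirected graph on a set $\VV$ of $d$ vertices. A set of vertices is \emph{complete} if its elements are pairwise adjacent, and a \emph{clique} is a maximal complete set. A set $S$ \emph{separates} $A$ from $B$ if the three sets are disjoint and every path from $A$ to $B$ meets $S$.

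The graph is \emph{decomposable} if every cycle of length at least four has a chord. Its cliques $\mathcal C$ can then be ordered so that each meets the union of its predecessors in a complete set, and these intersections form the list $\mathcal D$ of separators. Moreover, for any vertex $i$, the vertices can be ordered starting from $i$ so that the earlier neighbours $D(v)$ of each $v\ne i$ form a non-empty complete set \citep[Chapter 2]{L96}.

A \emph{block graph} is a decomposable graph whose separators are singletons, or equivalently one whose $2$-connected subgraphs all have complete vertex sets. In a block graph, each interior vertex of a shortest path separates the two ends of that path.

\subsection{Graphical models for extremes}
For asymptotically dependent variables, graphical models were developed by \citet{EH20}, with limit theory for block graphs in \citet{AS23} and a notion of total positivity in \citet{REZ23}. Closer to our subject is work on conditional extremes. For homogeneous Markov chains, \citet{PSTB17} found that the coefficients at lag $n$ are $(\alpha^n,\beta)$ if $\alpha>0$ and $(0,\beta^n)$ if $\alpha=0$. \citet{PCT19} derived recurrences for higher-order chains, and \citet{CP23} obtained weak limits on decomposable graphs. The idea of composing location and scale functions from one clique to the next comes from these papers. They assume that normalized transition kernels converge, whereas the results below use only the gauge function.

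\subsection{Geometric extremes}
\citet{NW22} connected $\alpha$ and $\beta$ with the limit set of a light-tailed sample cloud, and \citet{WC24} turned limit sets into statistical models. PW introduced graphical structure into this framework, and \citet{GWT26} applied it to river flows. For block graphs, PW prove a product formula for $\alpha$ (their Propositions 2 and 5) and, in exponential margins, a four-case recurrence for $\beta$ (their Proposition 3). They leave open both $\beta$ in Laplace margins and graphs with larger separators. We know of no later result on either question.

Section~\ref{sec:geo} fixes the definitions. Section~\ref{sec:block} solves the block graph problem in both margins, where the recurrence has seven cases. It also corrects the regular variation statement of PW at $\beta=0$. Section~\ref{sec:dec} treats arbitrary decomposable graphs. Section~\ref{sec:limits} identifies exactly the pairs of vertices whose coefficients are determined by the edges, and proves that the general problem is NP-hard. Section~\ref{sec:disc} lists what remains open. Proofs are in the Supplementary Material.

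\section{Geometric representation of multivariate extremes}\label{sec:geo}

\subsection{Limit sets}
Let $\bm X$ have standard exponential or Laplace margins, with support $\SP=[0,\infty)$ or $\SP=\mathbb R$ respectively. Suppose that its density satisfies
\begin{equation}\label{eq:dens}
-\log f(t\bm x_t)/t\to g(\bm x)\qquad\text{as }t\to\infty,\ \bm x_t\to\bm x\in\SP^d,
\end{equation}
with $g$ continuous. Samples of size $n$, scaled by $\log n$, then converge onto the limit set $\{g\le1\}$. The gauge function of the subvector $\bm X_J$ is $g_J$, obtained by minimizing $g$ over the coordinates outside $J$ \citep{NW22}. We drop braces in subscripts, writing for instance $g_{ij}$.

A \emph{standard gauge} is a continuous, $1$-homogeneous function $g$ on $\SP^d$ with $g_v(x)=|x|$ for every vertex $v$. It satisfies $g(\bm x)\ge\|\bm x\|_\infty$, so the minima defining its marginals are attained and continuous.

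\subsection{Geometric extremal graphical models}
\begin{definition}
A \emph{model} on $\GG$ is a standard gauge that is a sum of continuous, $1$-homogeneous functions, each depending only on the coordinates in a complete set.
\end{definition}

The next lemma shows that this agrees with Definition 1 of PW on decomposable graphs. It also shows that every example below comes from a random vector.

\begin{lemma}\label{lem:basic}
Let $g$ be a model on $\GG$.
\begin{itemize}
\item[(i)] If $S$ separates $A$ from $B$, then $g_{A\cup S\cup B}=g_{A\cup S}+g_{B\cup S}-g_S$.
\item[(ii)] If $\GG$ is decomposable, then $g=\sum_{C\in\mathcal C}g_C-\sum_{D\in\mathcal D}g_D$. For a vertex ordering as above,
\begin{equation}\label{eq:cond}
g(\bm x)=|x_i|+\sum_{v\ne i}c_v(\bm x_{D(v)},x_v),\qquad c_v:=g_{D(v)\cup\{v\}}-g_{D(v)}.
\end{equation}
Each $c_v$ is non-negative and has minimum zero over its last argument.
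\item[(iii)] Some random vector with standard margins has a positive density that factorizes over the cliques of $\GG$ and satisfies \eqref{eq:dens}.
\end{itemize}
\end{lemma}

\subsection{Conditional extremes coefficients and notation}
A \emph{sign} is $+1$ in exponential margins, and either of $\pm1$ in Laplace margins. For a sign $s$ and distinct vertices $i,j$, put $h^s_{j|i}(y)=g_{ij}(s,y)-1\ge0$. The zeros of this function are called \emph{contact points}. Define
\[
\alpha^s_{j|i}=\max\{y:h^s_{j|i}(y)=0\},\qquad
w^s_{j|i}(\eps)=\max\{y:h^s_{j|i}(y)\le\eps\}-\alpha^s_{j|i}.
\]
We call $w^s_{j|i}$ the \emph{width} and $x\mapsto h^s_{j|i}(\alpha^s_{j|i}+x)$, $x\ge0$, its \emph{profile}. The width is positive for $\eps>0$ and decreases to zero with $\eps$. We omit $s$ in exponential margins. We write $x_+=\max(x,0)$, and $\RV_\sigma$ for regular variation with index $\sigma$, at $0^+$ unless stated otherwise.

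\begin{definition}
A positive function $w$ has \emph{exponent} $\beta\in(-\infty,1]$ if $w(\eps)=\eps^{1-\beta+o(1)}$ as $\eps\to0$. The exponent of $w^s_{j|i}$, if it exists, is $\beta^s_{j|i}$. The exponent $\beta$ of a width is \emph{regular} if either $\beta\le0$, or $0<\beta<1$ and the profile is in $\RV_{1/(1-\beta)}$.
\end{definition}

By homogeneity, $\max\{y:g_{ij}(st,y)\le t+1\}=\alpha^s_{j|i}t+t^{\beta^s_{j|i}+o(1)}$ as $t\to\infty$. A profile in $\RV_{1/(1-\beta)}$ gives the exponent $\beta$ (Lemma~\ref{lem:rv}), so the definition extends the one used by PW. Under the conditions of \citet[Section 3.1]{NW22}, $\alpha$ and $\beta$ are the coefficients of the conditional extremes model. Our results concern the gauge and do not use those conditions.

\begin{remark}\label{rmk:exist}
The real field with all real powers is o-minimal and polynomially bounded \citep{M94a}. In such a structure, every definable function of one variable is ultimately zero or asymptotic to $Cx^\rho$ with $C\neq0$ \citep{M94b}. Hence, if $g$ is built from arithmetic operations, real powers, maxima and minima, then all exponents in this paper exist and are less than one, and those of widths are regular. This covers the logistic, Gaussian, inverted logistic and piecewise linear families.
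\end{remark}

\section{Dependence coefficients on block graphs}\label{sec:block}

\subsection{Laplace margins}
Suppose that a vertex $\pi$ separates $i$ from $j$. In Laplace margins, a large value of $X_j$ may be reached through either tail of $X_\pi$. If the dependence between $X_\pi$ and $X_j$ is negative, the contact point nearest the origin matters, and not the one furthest from it.

Fix a sign $s$. For each sign $r$, let
\[
I_r(\eps)=\{p\ge0:h^s_{\pi|i}(rp)\le\eps\}.
\]
Call $r$ \emph{active} if $I_r(0)$ is non-empty. For an active sign, put $\ell_r=\min I_r(0)$ and $m_r=\max I_r(0)$, and define the following.
\begin{itemize}
\item $e_r$ is the exponent of the outward width $\max I_r(\eps)-m_r$, with profile $x\mapsto h^s_{\pi|i}(r(m_r+x))$.
\item If $\ell_r>0$, then $e_r'$ is the exponent of the inward width $\ell_r-\min I_r(\eps)$, with profile $x\mapsto h^s_{\pi|i}(r(\ell_r-x))$.
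\item $a_r=\alpha^r_{j|\pi}$ and $b_r=\beta^r_{j|\pi}$.
\end{itemize}

\begin{table}[ht]
\centering
\caption{Contribution of an active sign $r$. The subscript $r$ is omitted.}\label{tab}
\begin{tabular}{cllll}
\toprule
Row & From $\pi$ to $j$ & From $i$ to $\pi$ & $A$ & $B$\\\midrule
1 & $a>0$ & $m>0$ & $am$ & $\max(b,e)$\\
2 & $a<0$ & $\ell>0$ & $a\ell$ & $\max(b,e')$\\
3 & $a=0$ & $\ell>0$ & $0$ & $b$\\
4 & $a=0$ & $\ell=0<m$ & $0$ & $b_+$\\
5 & $a>0$ & $m=0$ & $0$ & $e_+$\\
6 & $a=0$ & $m=0$ & $0$ & $b_+e_+$\\
7 & $a<0$ & $\ell=0$ & $0$ & $0$\\\bottomrule
\end{tabular}
\end{table}

\begin{proposition}\label{prop:cut}
Let $g$ be a model on any graph, in either choice of margins, and let $\pi$ separate $i$ from $j$. For each active sign $r$, take $A_r$ and $B_r$ from Table~\ref{tab}.
\begin{itemize}
\item[(i)] $\alpha^s_{j|i}=\max_rA_r$.
\item[(ii)] If the exponents $b_r,e_r,e'_r$ exist, then $\beta^s_{j|i}$ exists and equals $\max\{B_r:A_r=\alpha^s_{j|i}\}$.
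\item[(iii)] If these exponents are regular, then so is $\beta^s_{j|i}$.
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:cut}. On a block graph with shortest path $i=v_0,\dots,v_n=j$, apply the proposition to $(v_{k-1},v_k,j)$ for $k=n-1,\dots,1$. Each step uses one edge gauge and the four numbers $\alpha^\pm_{j|v_k},\beta^\pm_{j|v_k}$ from the previous step. This gives all coefficients on the graph, whatever the sets of contact points. When these sets are singletons, part (i) is the signed product formula in Proposition 5 of PW. Coefficients for the lower side of $X_j$ follow on replacing $x_j$ by $-x_j$.

\begin{example}
Consider the chain $1-2-3$ in Laplace margins.

(a) For $g=(x_1^2+x_2^2)^{1/2}+\bigl|x_3+|x_2|/2\bigr|$ we have $\alpha^+_{2|1}=0$, $\beta^+_{2|1}=1/2$ and $\alpha^\pm_{3|2}=-1/2$. The recurrence for exponential margins would give $\beta^+_{3|1}=1/2$. Both signs fall in row 7, so the correct value is $0$.

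(b) For $g=|x_1|+\min(|x_2+x_1|,|x_2-x_1/2|)+|x_3+x_2|$ and $s=1$, the first edge has contact points $-1$ and $1/2$. Here $A_+=-1/2$ and $A_-=1$, so $\alpha^+_{3|1}=1$. The signed product formula would give $-1/2$, so it does not extend to general sets of contact points.
\end{example}

\subsection{Exponential margins}
In exponential margins $r=+1$, $m=\alpha_{\pi|i}$, $e=\beta_{\pi|i}$ and $a\ge0$. For non-negative exponents, Table~\ref{tab} then reduces to the recurrence of PW. If the edges of the path have coefficients $(\alpha_k,\beta_k)$ with $\beta_k\in[0,1]$, induction gives the closed form
\[
\alpha_{j|i}=\prod_k\alpha_k,\qquad
\beta_{j|i}=\begin{cases}\max_k\beta_k,&\text{if every }\alpha_k>0,\\ \prod_{k:\alpha_k=0}\beta_k,&\text{otherwise.}\end{cases}
\]
No regular variation is needed for this, and the value $\beta_k=1$ is allowed.

Proposition 3 of PW also asserts that regularly varying edge profiles give a regularly varying profile for $(i,j)$. Proposition~\ref{prop:cut}(iii) confirms this when $\beta_{j|i}>0$. When $\beta_{j|i}=0$ the assertion is false, although the value of the coefficient is unaffected.

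\begin{example}
Let $Z=\{0\}\cup\{16^{-k}:k\ge0\}$, and consider the chain with standard edge gauges
\[
g_{12}(x,u)=x+2\min_{z\in Z}|u-xz|,\qquad g_{23}(u,y)=\max\{y,\,u+\min(u,y)\}.
\]
Near zero, the profiles for $2|1$, $1|2$, $3|2$ and $2|3$ are $2x$, $3x$, $x$ and $2x$. So Assumption 2 of PW holds. We have
\[
h_{3|1}(x)=\min_{u\ge0}\bigl[2\operatorname{dist}(u,Z)+\max\{x-u,\min(u,x)\}\bigr],
\]
whence $x/2\le h_{3|1}(x)\le x$. Regular variation could therefore hold only with index one.

Take $x=16^{-k}$. The choice $u=x$ gives $h_{3|1}(2x)=x$. In $h_{3|1}(x)$, the expression in brackets is at least $3x/8+x/2$ for $u\in[x/4,3x/4]$, and at least $3x/4$ for other $u$. Thus $h_{3|1}(2x)/h_{3|1}(x)\le4/3$ along this sequence, and $h_{3|1}$ is not regularly varying.
\end{example}

\section{Dependence coefficients on decomposable graphs}\label{sec:dec}
Let $\GG$ be decomposable, with either choice of margins. Fix $i$, a sign $s$ and an ordering as in \eqref{eq:cond}. Abbreviate $\alpha^s_{v|i}$, $\beta^s_{v|i}$ and $w^s_{v|i}$ to $\alpha_v$, $\beta_v$ and $w_v$, and set $\alpha_i=s$. Define
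\[
U_v(\bm x_{D(v)};\eps)=\max\{y:c_v(\bm x_{D(v)},y)\le\eps\},\qquad \psi_v=U_v(\,\cdot\,;0).
\]
These functions depend only on the gauge of one clique containing $D(v)\cup\{v\}$. Proofs for this section are in Appendix~\ref{app:dec}.

\subsection{$\alpha$-coefficients}
Let $\ZZ=\{\bm x:x_i=s,\ g(\bm x)=1\}$, so that $\alpha_v$ is the maximum of $x_v$ over $\ZZ$.

\begin{proposition}\label{prop:alpha}
The set $\ZZ$ consists of those $\bm x$ with $x_i=s$ and $c_v(\bm x_{D(v)},x_v)=0$ for all $v\neq i$. If $\ZZ$ has a coordinatewise largest element, then
\begin{equation}\label{eq:alpha}
\alpha_v=\psi_v(\bm\alpha_{D(v)}),\qquad v\ne i.
\end{equation}
\end{proposition}

PW derive the existence of a largest element from their conditional extremes assumptions (their Propositions 1 and 4), and their product formulas rest on it. Proposition~\ref{prop:alpha} thus extends those formulas to all decomposable graphs with no added hypothesis. If $D(v)=\{u\}$, then $\psi_v(rp)=p\,\alpha^r_{v|u}$ for $p\ge0$, which recovers the product.

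\subsection{$\beta$-coefficients for monotone cliques}
\begin{assumption}\label{ass:mono}
For every $v\ne i$ and $\eps\ge0$, the function $U_v(\,\cdot\,;\eps)$ is non-decreasing in each coordinate other than $x_i$.
\end{assumption}

\begin{proposition}\label{prop:mono}
Assumption~\ref{ass:mono} holds if every clique gauge is submodular, that is, if $g_C(\bm x\vee\bm x')+g_C(\bm x\wedge\bm x')\le g_C(\bm x)+g_C(\bm x')$. Under Assumption~\ref{ass:mono}, recursion \eqref{eq:alpha} holds. Suppose further that $\beta_u$ exists and is less than one for each $u\in D(v)\setminus\{i\}$, and put
\[
\Phi_v(\eps)=U_v\bigl((\alpha_u+\eps^{1-\beta_u})_{u\in D(v)};\,\eps\bigr)-\alpha_v,
\]
with the conventions $\beta_i=-\infty$ and $\eps^{\infty}=0$. Then $\beta_v$ exists if and only if $\Phi_v$ has an exponent, and the two are equal.
\end{proposition}

Submodularity of $g_C$ says that $e^{-g_C}$ is totally positive of order two. The proposition states that the rest of the graph affects $(\alpha_v,\beta_v)$ only through the pairs $(\alpha_u,\beta_u)$, $u\in D(v)$. For the usual families the recursion is explicit.

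\begin{example}
We use exponential margins. The index $u$ ranges over $D=D(v)$, and the rest of the model is arbitrary subject to the hypotheses of Proposition~\ref{prop:mono}.

\textbf{(a) Logistic.} Let $g_C=\theta^{-1}\sum_{k\in C}x_k+(1-|C|/\theta)\min_{k\in C}x_k$ with $\theta\in(0,1)$. Then $U_v=\min_ux_u+\theta\eps$, so
\[
\alpha_v=\min_u\alpha_u,\qquad \beta_v=\bigl(\min\{\beta_u:\alpha_u=\alpha_v\}\bigr)_+.
\]

\textbf{(b) Inverted logistic.} Let $g_C=\|\bm x_C\|_{1/\theta}$ with $\theta\in(0,1)$. With $R=\|\bm x_D\|_{1/\theta}$, the function $U_v=\{(R+\eps)^{1/\theta}-R^{1/\theta}\}^\theta$ is of order $\eps^\theta(R+\eps)^{1-\theta}$. Hence $\alpha_v=0$ and
\[
\beta_v=\begin{cases}1-\theta,&\bm\alpha_D\ne\bm0,\\(1-\theta)(\max_u\beta_u)_+,&\bm\alpha_D=\bm0.\end{cases}
\]
A shortest path from $i$ is increasing in the ordering, since the two neighbours of an interior local maximum would be adjacent. So if all cliques have this form with a common $\theta$, then $\beta_{j|i}=(1-\theta)^n$, where $n$ is the graph distance from $i$ to $j$. Compare the results of \citet{PCT19} for higher-order chains.

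\textbf{(c) Gaussian.} Let $g_C=(\bm x_C^{1/2})^\top\Sigma^{-1}\bm x_C^{1/2}$, where $\Sigma$ is a correlation matrix whose inverse has non-positive off-diagonal entries. Let $\lambda_u\ge0$ be the coefficients, and $\tau^2$ the residual variance, in the regression of $v$ on $D$. Then $U_v=(\sum_u\lambda_ux_u^{1/2}+\tau\eps^{1/2})^2$ and $\alpha_v=(\sum_u\lambda_u\alpha_u^{1/2})^2$. With maxima restricted to $\lambda_u>0$,
\[
\beta_v=\begin{cases}\max\bigl\{\tfrac12,\ \max_{\alpha_u>0}\beta_u,\ \max_{\alpha_u=0}\tfrac12(1+\beta_u)\bigr\},&\alpha_v>0,\\ (\max_u\beta_u)_+,&\alpha_v=0.\end{cases}
\]
Neither the minimum in (a) nor the term $(1+\beta_u)/2$ in (c) appears in the recurrence for block graphs.
\end{example}

\subsection{$\beta$-coefficients for smooth cliques}
Without monotonicity, fluctuations that reach $j$ along different paths can cancel. Smoothness allows us to track this through the standard device of a weighted Taylor expansion.

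\begin{assumption}\label{ass:smooth}
The set $\ZZ$ is a single point $\bm\alpha$, lying in the interior of $\SP^d$. For each $v\ne i$, the function $\psi_v$ is infinitely differentiable near $\bm\alpha_{D(v)}$. For some $\gamma_v<1$, the function $c_v(\bm x,y)$ lies between two positive multiples of $|y-\psi_v(\bm x)|^{1/(1-\gamma_v)}$ near $(\bm\alpha_{D(v)},\alpha_v)$.
\end{assumption}

For $\bm\xi=(\xi_v)_{v\ne i}$ near zero, define $F_i=s$ and $F_v(\bm\xi)=\psi_v(\bm F_{D(v)}(\bm\xi))+\xi_v$. Give the monomial $\prod_v\xi_v^{k_v}$ the weight $\sum_vk_v(1-\gamma_v)$. Let $\nu$ be the least weight occurring in the Taylor series of $F_j-\alpha_j$, and let $P$ be the sum of the terms of that weight. Since $\xi_j$ occurs in the series, $\nu\le1-\gamma_j$.

Finally, put $T_v=\partial F_j(\bm0)/\partial\xi_v$. By the chain rule, this is the sum over increasing paths from $v$ to $j$ of the products of the partial derivatives of the $\psi$-functions along the path.

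\begin{proposition}\label{prop:smooth}
Under Assumption~\ref{ass:smooth}, $\max\{|y-\alpha_j|:h^s_{j|i}(y)\le\eps\}$ is of exact order $\eps^\nu$. If $P$ takes a positive value, then $\beta_j=1-\nu$. In particular, let $\gamma^\star=\max\{\gamma_v:T_v\ne0\}$. Then $\beta_j=\gamma^\star$ whenever $1+\gamma^\star\ge2\max_v\gamma_v$.
\end{proposition}

The last condition holds if the largest $\gamma_v$ has $T_v\ne0$, and also if all $\gamma_v$ lie in $[0,1/2]$.

\begin{example}\label{ex:cancel}
In Laplace margins, take the cliques $\{1,2\}$, $\{2,3,4\}$, $\{3,4,5\}$ and the two models
\[
g^\pm=(x_1^2+x_2^2)^{1/2}+|x_3-x_2/2|+|x_4\mp x_2/2|+|x_5-(x_3+x_4)/2|.
\]
Both have $g_{34}=|x_3|+|x_4|$, so they share the last clique gauge $g_{345}$. They also share $g_{13}$ and $g_{14}$, and hence all coefficients of the separator $\{3,4\}$ given vertex $1$. For $i=1$ and $j=5$ we have $\gamma_2=1/2$, $\gamma_3=\gamma_4=\gamma_5=0$ and $T_2=(1\pm1)/4$. Thus $\beta_5=1/2$ for $g^+$ and $\beta_5=0$ for $g^-$. So monotonicity cannot be dropped from Proposition~\ref{prop:mono}.
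\end{example}

\section{Results on the limits of propagation}\label{sec:limits}
The formulas of Section~\ref{sec:dec} use whole cliques, and they make assumptions about them. We now show that neither feature can be avoided. Proofs are in Appendix~\ref{app:limits}.

\subsection{A characterization of block graphs}
Call $i$ and $j$ \emph{chained} if they are joined by a path each of whose interior vertices separates $i$ from $j$.

\begin{proposition}\label{prop:conv}
Let $\GG$ be connected and decomposable, with either choice of margins.
\begin{itemize}
\item[(i)] If $i$ and $j$ are chained, then the edge gauges determine $g_{ij}$.
\item[(ii)] If they are not chained, then for each $\kappa\in[1/2,1]$ there is a collection of edge gauges with the following property. For every $a\in\SP$ with $|a|<\kappa$ and every $b\in[0,1)$, some model on $\GG$ with these edge gauges has $\alpha^+_{j|i}=a$ and $\beta^+_{j|i}=b$. If $\kappa<1$, each edge gauge has only one contact point for each conditioning variable and sign.
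\end{itemize}
Consequently, the edge gauges determine all $\alpha$-coefficients if and only if $\GG$ is a block graph, and the same is true of the $\beta$-coefficients.
\end{proposition}

\subsection{Hardness for general cliques}
A \emph{second-order chain} is the decomposable graph in which each vertex of an ordered list is joined to the two before it. Below, a model is given by explicit formulas for its clique gauges, with rational coefficients written in binary, and $i,j$ are the two ends of the chain.

\begin{proposition}\label{prop:hard}
In either choice of margins, the following problems are NP-hard for models on second-order chains.
\begin{itemize}
\item[(i)] Decide whether $\alpha^+_{j|i}>0$, when the clique gauges are piecewise linear.
\item[(ii)] Decide whether $\beta^+_{j|i}$ is $0$ or $1/2$, when the clique gauges are piecewise linear apart from one Euclidean norm term. This remains so when $\ZZ$ is a single point and $\alpha^+_{v|i}=0$ for all $v\ne i$.
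\end{itemize}
\end{proposition}

Unless P${}={}$NP, therefore, no rule that can be evaluated in polynomial time gives the coefficients of all decomposable models from their clique gauges.

\section{Discussion and future directions}\label{sec:disc}
For block graphs, Proposition~\ref{prop:cut} gives the coefficients in both margins, and Proposition~\ref{prop:conv} shows that no other decomposable graph admits a rule based on edges. On other decomposable graphs, Propositions~\ref{prop:alpha}--\ref{prop:smooth} apply. They can be used separately on either side of a separating vertex, with the results combined through Table~\ref{tab}.

We do not have a formula for $\beta$ on every decomposable model. Proposition~\ref{prop:hard} is an obstacle to an efficient one, but its proof uses Subset Sum and does not exclude pseudo-polynomial algorithms. Under Assumption~\ref{ass:smooth} with $P\le0$, we identify only the two-sided width. Large $2$-connected parts of non-decomposable graphs are not treated. Finally, passing from the gauge to the normalizing functions of a given distribution still requires conditions such as those of \citet{NW22}.

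\newpage
\appendix
\begin{center}\Large\textbf{Supplementary Material}\end{center}

\section{Proofs associated with the definition of the model}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) Partition $\VV\setminus S$ into $A'\supseteq A$ and $B'\supseteq B$ with no edge between them. Then $g=\phi(\bm x_{A'\cup S})+\chi(\bm x_{B'\cup S})$. Each of the four marginals is a partial minimum of $\phi$ plus a partial minimum of $\chi$, and the identity follows by cancellation.

(ii) If $S$ is complete, then $g_{B'\cup S}=\chi+\min_{\bm x_{A'}}\phi$ is a model on the subgraph induced by $B'\cup S$. Take $A'\cup S$ to be the last clique, with $S$ its separator, and use (i) and induction. This gives the first formula. Taking $A'$ to be the last vertex $v$ and $S=D(v)$ gives \eqref{eq:cond} in the same way.

(iii) Let $\bm Y$ have density proportional to $e^{-g}$. Its marginal densities $f_v$ are positive and continuous, and $-\log f_v(y)\sim|y|$ as $|y|\to\infty$. For the upper bound on $f_v$, use $g(\bm x)\ge(1-\eta)|x_v|+\eta\|\bm x\|_\infty$ with $\eta$ small. For the lower bound, integrate over a unit cube with a corner at a minimizer of $g$ subject to $x_v=y$. On this cube $g\le|y|+o(|y|)$, by homogeneity and uniform continuity on compact sets.

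Let $H_v$ be the increasing map that carries $Y_v$ to the standard margin, whose density we call $f_0$. Then $H_v(y)\sim y$, and $\log H_v'(y)=\log f_v(y)-\log f_0(H_v(y))$ is continuous and $o(|y|)$. The density $f$ of $(H_v(Y_v))_{v\in\VV}$ therefore factorizes over the cliques, and $-\log f(\bm x)-g(\bm x)$ is locally bounded and $o(\|\bm x\|)$. This implies \eqref{eq:dens}.
\end{proof}

\section{Proofs associated with block graphs}\label{app:cut}

\subsection{Proof of Proposition~\ref{prop:cut}(i) and (ii)}
Put $c(u,y)=g_{\pi j}(u,y)-|u|$. By Lemma~\ref{lem:basic}(i),
\begin{equation}\label{eq:chain}
h^s_{j|i}(y)=\min_u\{h^s_{\pi|i}(u)+c(u,y)\},
\end{equation}
and both terms are non-negative. For an inactive sign, $I_r(\eps)$ is empty when $\eps$ is small. Fix an active sign $r$, drop it from the notation, and write $w=w^r_{j|\pi}$.

For $p\ge0$, define $W(p,\eps)$ by $\max\{y:c(rp,y)\le\eps\}=ap+W(p,\eps)$, and put $L(t)=W(t,1)$. Homogeneity gives
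\[
W(p,\eps)=\eps L(p/\eps)\quad(\eps>0),\qquad L(t)=t\,w(1/t)\quad(t>0),\qquad L(0)=1/g_{\pi j}(0,1)>0.
\]
Since $|y|\le g_{\pi j}(rp,y)$ and $|a|\le1$, we have $0\le L(t)\le2t+1$. Also $L(t)=o(t)$ as $t\to\infty$, so $W(p,\eps)\to0$ uniformly for bounded $p$. If $b$ exists, then
\begin{equation}\label{eq:L}
L(t)=t^{b+o(1)},\qquad \sup_{[0,t]}L=t^{b_++o(1)},\qquad t\to\infty.
\end{equation}

Let $A=\max_{p\in I(0)}ap$, which is the value in Table~\ref{tab}, and let
\[
\Delta(\eps)=\sup\{ap+W(p,(1-\theta)\eps):\theta\in[0,1],\ p\in I(\theta\eps)\}-A.
\]
Then $\Delta(0)=0$. Also $\Delta(\eps)\to0$, because the compact sets $I(\eps)$ decrease to $I(0)$. By \eqref{eq:chain}, $\alpha^s_{j|i}+w^s_{j|i}(\eps)=\max_r\{A_r+\Delta_r(\eps)\}$ for small $\eps\ge0$. This proves (i), and shows that for small $\eps$,
\begin{equation}\label{eq:wmax}
w^s_{j|i}(\eps)=\max\{\Delta_r(\eps):A_r=\alpha^s_{j|i}\}.
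\end{equation}
Put $\Delta^*(\eps)=\sup_{p\in I(\eps)}\{ap+W(p,\eps)\}-A$. Since $\Delta^*(\eps/2)\le\Delta(\eps)\le\Delta^*(\eps)$, it remains to show that $\Delta^*$ has exponent $B$. Let $v(\eps)$ be the inward width in row 2 and the outward width in all other rows. Let $p_0=\ell$ in row 2 and $p_0=m$ in rows 1 and 3--6.

\emph{Rows 1 and 2.} Here $p_0>0$ is the only maximizer of $ap$ on $I(0)$. So the points $p\in I(\eps)$ with $ap+W(p,\eps)\ge A$ converge uniformly to $p_0$. For these points, $ap-A\le|a|v(\eps)$, and $W(p,\eps)=\eps^{1-b+o(1)}$ uniformly. The extreme point of $I(\eps)$ on the relevant side has $ap-A=|a|v(\eps)$. Hence $\Delta^*(\eps)=|a|v(\eps)+\eps^{1-b+o(1)}$, as required.

\emph{Rows 3 and 4.} Here $\Delta^*(\eps)=\eps\sup_{p\in I(\eps)}L(p/\eps)$. In row 3, $I(\eps)$ stays in a compact subset of $(0,\infty)$, so the exponent is $b$. In row 4, \eqref{eq:L} gives $\Delta^*(\eps)\le\eps^{1-b_++o(1)}$. The choices $p=0$ and $p=m$ give the matching lower bound.

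\emph{Row 5.} Here $\{0,v(\eps)\}\subseteq I(\eps)\subseteq[0,v(\eps)]$. Hence $\max\{av(\eps),L(0)\eps\}\le\Delta^*(\eps)\le3v(\eps)+\eps$, and the exponent is $e_+$.

\emph{Row 6.} The same inclusions hold, and $v(\eps)/\eps=\eps^{-e+o(1)}$. By \eqref{eq:L}, $\Delta^*(\eps)\le\eps^{1-b_+e_++o(1)}$. The matching lower bound comes from $p=v(\eps)$ if $b$ and $e$ are both positive, and from $p=0$ otherwise.

\emph{Row 7.} As $a<0$, the continuous homogeneous function $c(rp,y)$ has no zero in the quadrant $p,y\ge0$ other than the origin. It is therefore at least a positive multiple of $y$ there, which gives $\Delta^*(\eps)=O(\eps)$. The choice $p=0$ gives $\Delta^*(\eps)\ge L(0)\eps$, so the exponent is $0$.\qed

\subsection{Proof of Proposition~\ref{prop:cut}(iii)}
We use two facts from \citet[Theorems 1.5.12 and 1.5.3]{BGT}. First, a function in $\RV_\sigma$ with $\sigma>0$ has an asymptotic inverse, which lies in $\RV_{1/\sigma}$ and is unique up to asymptotic equivalence. Second, if $L$ is locally bounded and regularly varying at infinity with positive index, then $\sup_{[0,t]}L\sim L(t)$.

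A profile $f$ is continuous, vanishes at zero, and is bounded away from zero outside each neighbourhood of zero. Its width is $w(\eps)=\max\{x:f(x)\le\eps\}$. Define also
\[
\underline w(\eps)=\max\{x:f\le\eps\text{ on }[0,x]\}\le w(\eps).
\]

\begin{lemma}\label{lem:rv}
For $\sigma>0$, we have $f\in\RV_\sigma$ if and only if $w\in\RV_{1/\sigma}$ and $\underline w\sim w$.
\end{lemma}
\begin{proof}
For small $\eps$, continuity gives $f(w(\eps))=f(\underline w(\eps))=\eps$. So if $f\in\RV_\sigma$, then $w$ and $\underline w$ are both asymptotic inverses of $f$. Conversely, $\underline w((1-\eta)f(x))<x\le w(f(x))$ for every $\eta\in(0,1)$. If $\underline w\sim w\in\RV_{1/\sigma}$, it follows that $w(f(x))\sim x$, so $f$ is an asymptotic inverse of $w$.
\end{proof}

Suppose that the input exponents are regular. They are all less than one, and hence so is $\beta^s_{j|i}$. We may assume that $\beta^s_{j|i}>0$. For each active sign with $A=\alpha^s_{j|i}$ and $B=\beta^s_{j|i}$, we will find $R\in\RV_{1-B}$ such that
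\begin{equation}\label{eq:goal}
\Delta(\eps)\le(1+o(1))R(\eps),\qquad \underline w^s_{j|i}(\eps)\ge(1+o(1))R(\eps).
\end{equation}
Signs with smaller $B$ are negligible in \eqref{eq:wmax}. So \eqref{eq:goal} makes both $w^s_{j|i}$ and $\underline w^s_{j|i}$ asymptotic to the maximum of these functions $R$, and Lemma~\ref{lem:rv} completes the proof.

For $\theta\in[0,1]$, let $p=p_0\pm\underline v(\theta\eps)$, with the minus sign in row 2 only, and suppose $p>0$. Move $(u,y)$ along a straight line from $(rp_0,ap_0)$ to $(rp,ap)$, and then increase $y$ by $p\,\underline w((1-\theta)\eps/p)$. Along this path, $h^s_{\pi|i}(u)\le\theta\eps$ and $c(u,y)\le(1-\theta)\eps$. By \eqref{eq:chain},
\begin{equation}\label{eq:inner}
\underline w^s_{j|i}(\eps)\ge|a|\,\underline v(\theta\eps)+p\,\underline w((1-\theta)\eps/p).
\end{equation}

\emph{Rows 1 and 2.} Let $R(\eps)=\sup_\theta\{|a|v(\theta\eps)+p_0w((1-\theta)\eps/p_0)\}$, and define $\underline R$ likewise from $\underline v$ and $\underline w$. The relevant values of $p$ converge to $p_0$. So for any $\eta\in(0,1)$ and small $\eps$,
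\[
\Delta(\eps)\le(1+\eta)R((1+\eta)\eps),\qquad \underline w^s_{j|i}(\eps)\ge(1-\eta)\underline R((1-\eta)\eps).
\]
It suffices to show that $\underline R\sim R\in\RV_{1-B}$. If $v$ and $w$ have different exponents, then $R$ and $\underline R$ are both asymptotic to the dominant one of $|a|v(\eps)$ and $p_0w(\eps/p_0)$, which lies in $\RV_{1-B}$. If both exponents equal $B$, then as $z\to0$ the ratios $v(\lambda z)/v(z)$ and $w(\lambda z)/w(z)$ tend to $\lambda^{1-B}$, while $\underline v/v$ and $\underline w/w$ tend to one. These limits apply to both summands uniformly in $\theta$, since all arguments are $O(\eps)$. The claim follows.

\emph{Rows 3 and 4.} Here $b>0$, so $L$ is regularly varying at infinity with index $b$. Take $R(\eps)=\eps L(m/\eps)$. The first part of \eqref{eq:goal} follows from $\sup_{[0,t]}L\sim L(t)$ and $\max I(\eps)\to m$. The second follows from \eqref{eq:inner} with $\theta=0$.

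\emph{Row 5.} Here $e>0$, so $v(\eps)/\eps\to\infty$. Since $\sup_{[0,t]}L=o(t)$, we have $\sup_{p\le v(\eps)}W(p,\eps)=o(v(\eps))$. Take $R=av$, and use $\theta=1$ in \eqref{eq:inner}.

\emph{Row 6.} Here $b,e\in(0,1)$, and $R_0(\eps)=\eps L(v(\eps)/\eps)$ lies in $\RV_{1-be}$. For fixed $\theta_1,\theta_2>0$,
\[
\sup_{p\le v(\theta_1\eps)}W(p,\theta_2\eps)\sim\theta_1^{(1-e)b}\,\theta_2^{1-b}\,R_0(\eps).
\]
The left side is non-decreasing in $\theta_1$ and $\theta_2$. Every pair $(\theta,1-\theta)$ is dominated by one of the pairs $(k/n,(n+1-k)/n)$, $1\le k\le n$. Letting $\eps\to0$ and then $n\to\infty$ gives the first part of \eqref{eq:goal} with
\[
R=R_0\max_{\theta\in[0,1]}\theta^{(1-e)b}(1-\theta)^{1-b}.
\]
The maximizer lies in $(0,1)$, and using it in \eqref{eq:inner} gives the second part.

Row 7 has $B=0$ and does not arise.\qed

\section{Proofs associated with decomposable graphs}\label{app:dec}

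\begin{proof}[Proof of Proposition~\ref{prop:alpha}]
The description of $\ZZ$ follows from \eqref{eq:cond}. A largest element of $\ZZ$ must be $\bm\alpha$. Then $c_v(\bm\alpha_{D(v)},\alpha_v)=0$, so $\alpha_v\le\psi_v(\bm\alpha_{D(v)})$. For the reverse inequality, keep the coordinates of $\bm\alpha$ that precede $v$, and set $x_u=\psi_u(\bm x_{D(u)})$ successively for $v$ and all later vertices $u$. The resulting point lies in $\ZZ$, so $\psi_v(\bm\alpha_{D(v)})\le\alpha_v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
The first claim uses an argument of \citet{T78}. Partial minimization preserves submodularity, as one sees by applying the inequality to minimizers. So $G=g_{D(v)\cup\{v\}}$ is submodular. Let $\bm x\le\bm x'$, let $y=U_v(\bm x;\eps)$, and let $y'$ be a zero of $c_v(\bm x',\cdot)$. If $y'\ge y$, then $U_v(\bm x';\eps)\ge y$. If $y'<y$, then
\[
c_v(\bm x',y)=G(\bm x',y)-G(\bm x',y')\le G(\bm x,y)-G(\bm x,y')\le c_v(\bm x,y)\le\eps,
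\]
and again $U_v(\bm x';\eps)\ge y$.

Now suppose that Assumption~\ref{ass:mono} holds. Define $y_i(\eps)=s$ and $y_v(\eps)=U_v(\bm y_{D(v)}(\eps);\eps)$. If $x_i=s$ and $g(\bm x)\le1+\eps$, then every term $c_v$ in \eqref{eq:cond} is at most $\eps$. By induction along the ordering, $\bm x\le\bm y(\eps)$. Conversely, $g(\bm y(\eps))\le1+d\eps$. Therefore $\bm\alpha=\bm y(0)$, which is \eqref{eq:alpha}, and
\begin{equation}\label{eq:sand}
w_u(\eps)\le y_u(\eps)-\alpha_u\le w_u(d\eps),\qquad u\ne i.
\end{equation}
Fix $\eta\in(0,1)$. For $u\in D(v)\setminus\{i\}$ and small $\eps$, \eqref{eq:sand} and $\beta_u<1$ give
\[
\eps^{(1+\eta)(1-\beta_u)}\le y_u(\eps)-\alpha_u\le\eps^{(1-\eta)(1-\beta_u)}.
\]
Since $U_v$ is also non-decreasing in $\eps$, we obtain $\Phi_v(\eps^{1+\eta})\le y_v(\eps)-\alpha_v\le\Phi_v(\eps^{1-\eta})$. Combine this with \eqref{eq:sand} for $u=v$ and let $\eta\to0$. It follows that $\log w_v(\eps)/\log\eps$ and $\log\Phi_v(\eps)/\log\eps$ have the same upper limit and the same lower limit.
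\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
The compact sets $K_\eps=\{\bm x:x_i=s,\ g(\bm x)\le1+\eps\}$ shrink to $\bm\alpha$. Near $\bm\alpha$, the map $\bm F$ has inverse $\xi_v=x_v-\psi_v(\bm x_{D(v)})$. By \eqref{eq:cond}, $g(\bm F(\bm\xi))-1$ lies between positive multiples of $\sum_v|\xi_v|^{1/(1-\gamma_v)}$.

Put $\xi_v=\eps^{1-\gamma_v}z_v$. For small $\eps$, the set of $\bm z$ corresponding to $K_\eps$ contains a fixed neighbourhood of zero and lies in a fixed ball. On that ball, Taylor's theorem gives
\[
F_j-\alpha_j=\eps^\nu\{P(\bm z)+o(1)\}
\]
uniformly. The polynomial $P$ is non-zero and weighted homogeneous, so any sign that it takes is taken in every neighbourhood of zero. This proves the first two claims.

For the last claim, the least weight of a linear term is $1-\gamma^\star$. Non-linear terms have weight at least $2-2\max_v\gamma_v\ge1-\gamma^\star$. So $\nu=1-\gamma^\star$, and $P$ contains a term $T_vz_v$ with $T_v\ne0$. On the $z_v$-axis, $P$ equals this term, and so it takes a positive value.
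\end{proof}

\section{Proofs associated with the limits of propagation}\label{app:limits}

\subsection{Proof of Proposition~\ref{prop:conv}}
Part (i) follows by applying \eqref{eq:chain} and homogeneity repeatedly along the path, or directly from Lemma~\ref{lem:basic}(i). In a block graph every pair is chained. Any other graph has two non-adjacent vertices in a $2$-connected subgraph, and these are not chained. It remains to prove (ii).

\emph{Step 1: four vertices.} Let $\sigma=1/(1-b)$ and $\rho(z)=\min(z,1)^\sigma/\sigma$. Define
\[
N(\bm z)=\min(\|\bm z\|_1,\|\bm z\|_\infty/\kappa),\qquad
\phi(t,y)=\max\bigl\{|t|+|t|\,\rho(|y-at|/|t|),\ |y|/\kappa\bigr\},
\]
with $\phi(0,y)=|y|/\kappa$. The partial derivatives of $(u,z)\mapsto u\rho(z/u)$ are bounded by one in absolute value. So $\phi$ is $3$-Lipschitz in each argument, whatever $a$ and $b$. Also $\min_y\phi(t,y)=|t|$, attained at $y=at$.

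With $t=x_2+x_3$, $\delta=3|x_2-x_3|$ and $\mu=3\min(|x_2|,|x_3|)$, put
\begin{align*}
\Gamma_{23}&=\min\{|t|+\delta,\ N(x_2,x_3)+\mu\},\\
\Gamma_{123}&=\min\{|t|+\delta+3|x_1-t|,\ N(x_2,x_3)+\mu+3|x_1|\},\\
\Gamma_{234}&=\min\{\phi(t,x_4)+\delta,\ N(x_2,x_3,x_4)+\mu\},
\end{align*}
and $\Gamma=\Gamma_{123}+\Gamma_{234}-\Gamma_{23}$. Minimizing $\Gamma_{123}$ over $x_1$, or $\Gamma_{234}$ over $x_4$, gives $\Gamma_{23}$. Hence all three functions are marginals of $\Gamma$.

Since $|t|+\delta\ge2\max(|x_2|,|x_3|)$ and $1/\kappa\le2$, we have $\Gamma_{234}\ge N(x_2,x_3,x_4)$, with equality when $x_2x_3=0$. Thus $\Gamma_{24}=N(x_2,x_4)$ and $\Gamma_{34}=N(x_3,x_4)$. Further, $\Gamma_{123}\ge|x_1|$, with equality at $x_2=x_3=x_1/2$. So $\Gamma$ is a standard gauge, and none of its bivariate marginals other than $\Gamma_{14}$ depends on $(a,b)$.

Taking $x_2=x_3=1/2$ shows that $\Gamma_{14}(1,y)\le\phi(1,y)$. Conversely, suppose that $\Gamma(1,x_2,x_3,y)\le1.1$. Then $\Gamma_{123}\le1.1$, so the first branch of $\Gamma_{123}$ applies and $\delta+2|1-t|\le0.1$. This forces $x_2,x_3>0.45$, so the second branch of each of the three minima exceeds $1.1$. All three minima are at most $1.1$, so they are given by their first branches, and
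\[
\Gamma(1,x_2,x_3,y)=3|1-t|+\delta+\phi(t,y)\ge\phi(1,y).
\]
Therefore $\Gamma_{14}(1,\cdot)$ and $\phi(1,\cdot)$ have the same sublevel sets at levels up to $1.1$. The function $\phi(1,y)-1$ vanishes only at $y=a$. Since $|a|<\kappa$, it equals $|y-a|^\sigma/\sigma$ near that point. Hence $\Gamma$ has $\alpha^+_{4|1}=a$ and $\beta^+_{4|1}=b$.

Suppose that $\kappa<1$. If $|x_1|=1$, then $\Gamma_{123}=1$ forces $x_2=x_3=x_1/2$. If $|x_2|=1$, it forces $x_1=x_3=0$, and symmetrically if $|x_3|=1$. Also $N(\pm1,y)=1$ only at $y=0$. So the five marginals other than $\Gamma_{14}$ have single contact points.

\emph{Step 2: two disjoint paths.} Take a shortest path from $i$ to $j$. It contains every vertex that separates $i$ from $j$. List these vertices, together with $i$ and $j$, in their order along the path. Since $i$ and $j$ are not chained, two consecutive vertices $p,q$ of the list are non-adjacent.

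No single vertex separates $p$ from $q$, because it would lie between them and separate $i$ from $j$. By Menger's theorem there are two internally disjoint paths from $p$ to $q$, and we may shorten them until neither has a chord. Let $V_2$ and $V_3$ be their interiors. Let $V_1$ and $V_4$ be the parts of the shortest path from $i$ to $p$ and from $q$ to $j$.

These four paths are disjoint. For example, a vertex in both $V_1$ and $V_2$ would give a route from $i$ to $j$ avoiding $p$. No edge joins $V_1$ to $V_4$, since both lie on a shortest path.

Let $p_2\in V_2$ and $p_3\in V_3$ be the neighbours of $p$, and let $q_2,q_3$ be those of $q$. A shortest path from $p_2$ to $p_3$ within $V_2\cup V_3\cup\{q\}$ forms a chordless cycle together with $p$. By decomposability, $p_2$ and $p_3$ are adjacent. The same holds for $q_2$ and $q_3$.

\emph{Step 3: the model.} Put $c=\Gamma_{234}-\Gamma_{23}$. The functions $\Gamma_{123}$ and $c$ are Lipschitz for the $\ell^1$ norm, with a constant $L_0$ that does not depend on $(a,b)$. Let $E(\bm x)$ be the sum of $|x_u-x_v|$ over the edges of the four paths $V_1,\dots,V_4$, and let $O$ be the set of vertices outside them. Define
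\[
g(\bm x)=\Gamma_{123}(x_p,x_{p_2},x_{p_3})+c(x_{q_2},x_{q_3},x_q)+(2L_0+1)E(\bm x)+\sum_{v\in O}|x_v|.
\]
This is a sum of functions of complete sets. For any choice of $v_k\in V_k$, the Lipschitz bound gives
\begin{equation}\label{eq:reps}
g(\bm x)\ge\Gamma(x_{v_1},x_{v_2},x_{v_3},x_{v_4})+E(\bm x).
\end{equation}
Equality holds when $\bm x$ is constant on each $V_k$ and zero on $O$. So the marginal of $g$ on $\{v_1,v_2,v_3,v_4\}$ is $\Gamma$. In particular, $g$ is standard and $g_{ij}=\Gamma_{14}$.

It remains to check that no edge gauge depends on $(a,b)$.
\begin{itemize}
\item An edge meeting $O$ has gauge $|x|+|y|$.
\item An edge between two different sets $V_k$ has one of the five fixed marginals of Step 1.
\item Minimizing over the coordinates in $V_4$ removes $c$. This deals with edges inside $V_1$, $V_2$ or $V_3$.
\item The marginal on $V_4$ is a function of $x_q$ plus the part of $(2L_0+1)E$ belonging to $V_4$. That function must be $g_q(x_q)=|x_q|$, which deals with edges inside $V_4$.
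\end{itemize}
Finally, if $g(\bm x)=1$ and $|x_v|=1$ for some $v\in V_k$, then \eqref{eq:reps} forces $E(\bm x)=0$. So edges inside a set $V_k$ have single contact points. With Step 1, this proves the claim for $\kappa<1$.\qed

\subsection{Proof of Proposition~\ref{prop:hard}}
Subset Sum asks whether some subset of given positive integers $n_1,\dots,n_K$ sums to a given positive integer $T$. It is NP-complete \citep{GJ79}. Let $M=\sum_kn_k$, and assume $T\le M$.

Take the second-order chain with coordinates $x_i,u_0,z_1,u_1,\dots,z_K,u_K,x_j$, in this order. Set $z_0=0$, and define
\[
g=G(x_i,u_0)+\sum_{k=1}^K\bigl\{J_k(z_{k-1},u_{k-1},z_k)+|u_k-u_{k-1}/4|\bigr\}+|x_j-\psi(z_K,u_K)|,
\]
where
\[
J_k(z,u,z')=\min_{e\in\{0,1\}}\Bigl|z'-\frac{z+e\,n_ku/M}{4}\Bigr|,\qquad
\psi(z,u)=\frac14\Bigl(\frac uM-\Bigl|z-\frac{Tu}M\Bigr|\Bigr)_+.
\]
We take $G=|x_i|+|u_0-x_i|$ for (i), and $G=(x_i^2+u_0^2)^{1/2}$ for (ii). Both are standard gauges.

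We claim that the marginal of $g$ on $(z_k,u_k)$ is $|z_k|+|u_k|$. This holds for $k=0$ with $z_0=0$. Every term after $G$ has minimum zero over its last coordinate, so later coordinates can be removed. The triangle inequality gives
\[
|z_{k-1}|+|u_{k-1}|+J_k(z_{k-1},u_{k-1},z_k)+|u_k-u_{k-1}/4|\ge|z_k|+|u_k|,
\]
with equality at $z_{k-1}=u_{k-1}=0$. The claim follows by induction. Since $0\le\psi(z,u)\le|u|$, the marginal of $x_j$ is $|x_j|$. So $g$ is a model. Its clique gauges are
\begin{gather*}
G(x_i,u_0)+J_1(0,u_0,z_1),\qquad |z_{k-1}|+|u_{k-1}|+J_k(z_{k-1},u_{k-1},z_k)\quad(2\le k\le K),\\
|u_{k-1}|+J_k(0,u_{k-1},z_k)+|u_k-u_{k-1}/4|\quad(1\le k\le K),\qquad |z_K|+|u_K|+|x_j-\psi(z_K,u_K)|,
\end{gather*}
and these can be written down in polynomial time.

Suppose that $x_i=1$ and $g\le1+\eps$, where $\eps\ge0$. The minimizing values of $e$ in $J_1,\dots,J_K$ select a subset, with sum $S$ say. Then $u_K=4^{-K}u_0+O(\eps)$ and $z_K=4^{-K}u_0S/M+O(\eps)$. As $\psi$ is Lipschitz,
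\begin{equation}\label{eq:ss}
x_j=4^{-K-1}M^{-1}\bigl(u_0-|S-T|\,|u_0|\bigr)_++O(\eps).
\end{equation}
Conversely, for any subset and any $u_0\in\SP$, all terms after $G$ can be made zero, and then \eqref{eq:ss} holds without error. Its main term is positive exactly when $u_0>0$ and $S=T$, because $S$ and $T$ are integers.

In case (i), $\eps=0$ forces $u_0=1$. So $\alpha^+_{j|i}>0$ if and only if the instance has a solution.

In case (ii), $\eps=0$ forces every coordinate other than $x_i$ to vanish. For $\eps>0$, the constraint $G(1,u_0)\le1+\eps$ reads $|u_0|\le(2\eps+\eps^2)^{1/2}$. If the instance has a solution, \eqref{eq:ss} shows that $w^+_{j|i}(\eps)$ is of exact order $\eps^{1/2}$. If it has none, then $w^+_{j|i}(\eps)=O(\eps)$, and the value $x_j=\eps$ is attained with all intermediate coordinates zero. So $\beta^+_{j|i}=1/2$ in the first case and $\beta^+_{j|i}=0$ in the second.\qed

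\end{document}
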